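\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb{R}}}
\def\E{{\mathbb{E}}}

\begin{document}

\title{A direct proof of the R\'enyi\\ entropy power inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The inequality $N_r^\alpha(X+Y) \geq N_r^\alpha(X) + N_r^\alpha(Y)$ of Bobkov
and Marsiglietti is derived, for all $r>1$ and $\alpha \geq (r+1)/2$, from
H\"older's inequality and a triangular change of variables, with no use of
the sharp Young inequality.
\end{abstract}


\section{Introduction}\label{s1}

Let $X$ be a random vector in $\R^n$ with density $f$, and let $1<r<\infty$.
The R\'enyi entropy power of $X$ of order $r$ is
\begin{align*}
N_r(X) &= \bigg(\int_{\R^n} f(x)^r\,dx\bigg)^{-\frac{2}{n(r-1)}} \\
       &= \big[\,\E\, f(X)^{r-1}\big]^{-\frac{2}{n(r-1)}},
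\end{align*}
with $N_r(X)=0$ if the integral diverges. Its counterpart for $r=1$ is
Shannon's entropy power, which is superadditive on independent summands by
the entropy power inequality \cite{Sh}, \cite{St}. For $r>1$ superadditivity
fails. It can be restored by inserting a constant factor \cite{B-C},
\cite{R-S}, or, as Bobkov and Marsiglietti showed in \cite{B-M}, by passing
to a power of $N_r$.

\begin{thm}\label{main-thm}
Let $r>1$ and $\alpha \geq \frac{r+1}{2}$. If the random vectors $X$ and $Y$
in $\R^n$ are independent and have densities, then
\begin{equation}\label{main}
N_r^\alpha(X+Y) \geq N_r^\alpha(X) + N_r^\alpha(Y).
\end{equation}
\end{thm}

All earlier proofs known to us pass through Young's convolution inequality
with the best constant \cite{Be}, \cite{B-L}, which relates R\'enyi entropies
of three different orders $p,q,r$ (cf.\ \cite{L}, \cite{D-C-T}). In
\cite{B-M} that inequality is quoted, the orders $p$ and $q$ are compared
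with $r$, and the resulting constant is handled by a case analysis.
Li \cite{Li} optimized the last step and obtained a smaller exponent.
Rioul \cite{R3}, \cite{R4} made this scheme self-contained. He first proves
the sharp Young inequality in entropic form, transporting Gaussian laws to
the escort densities $f^p/\!\int f^p$ and $g^q/\!\int g^q$ of the summands,
in a way close to Barthe's proof \cite{Ba}.

The proof given here is modelled instead on the elementary bound
$\|f*g\|_r \leq \|g\|_r$, which comes from H\"older's inequality for the
convolution integral with $f$ as a weight. We use a better weight. The order
$r$ is then the only one that appears, and there is no need for escort
densities, comparison of orders, duality, or tensorization. The only
estimate requiring calculus is the sign of one second derivative, which
reduces to $4\lambda(1-\lambda) \leq 1$.

The ingredients are classical. The weight is built from the triangular maps
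of Rosenblatt \cite{Ro} and Knothe \cite{K}. Estimating the Jacobian of a sum
of such maps by the arithmetic--geometric mean inequality goes back to
\cite{K}, and this device was applied to convolutions in \cite{Ba} and
\cite{R1}. For the Shannon entropy, transport in the direction used below
(towards the Gaussian law) occurs in \cite[Section VI]{R2}. What seems to be
new is to transport $X$ and $Y$ themselves when $r>1$, and to tune the weight
so that the leftover Gaussian factor has constant conditional expectations.
That factor is then removed as in Schur's test for integral operators.

We construct the weight in Section \ref{s2}, fix its two parameters in
Section \ref{s3}, and finish the proof in Section \ref{s4}. In
Section \ref{s5}, which is not needed for Theorem \ref{main-thm}, we check
that the same argument also gives Li's exponent.


\section{Triangular maps and H\"older's inequality}\label{s2}

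Denote by $\varphi$ the standard normal density on $\R^n$, and by $\Phi$ the
standard normal distribution function on the line. Call a $C^1$ map
$T:\R^n \to \R^n$ \emph{triangular} if each component $T_k$ depends on
$x_1,\dots,x_k$ only and $\partial_k T_k > 0$. Such a map is injective, and
$\det T' = \prod_k \partial_k T_k$. Hence, by a change of variables,
\begin{equation}\label{mass}
\int_{\R^n} \varphi(T(x))\, \det T'(x)\,dx \,\leq\, 1.
\end{equation}

In this section and the next, we assume that the densities $f$ and $g$ of
the independent vectors $X$ and $Y$ are \emph{smoothed}. By this we mean that
each is the convolution of a probability density with
$\varepsilon^{-n}\varphi(x/\varepsilon)$ for some $\varepsilon>0$. Let $f_k$
be the density of the first $k$ coordinates of $X$, with $f_0=1$, and define
$F = (F_1,\dots,F_n)$ by
$$
\Phi(F_k(x)) \,=\,
\frac{\int_{-\infty}^{x_k} f_k(x_1,\dots,x_{k-1},\tau)\,d\tau}
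     {f_{k-1}(x_1,\dots,x_{k-1})}.
$$
Owing to the smoothing, the numerator and the denominator are positive and
smooth, and their ratio increases from $0$ to $1$ as $x_k$ runs over the
line. Differentiation gives $\Phi'(F_k)\,\partial_k F_k = f_k/f_{k-1} > 0$.
Thus $F$ is a triangular map onto $\R^n$. Defining $G$ from $g$ in the same
way and multiplying over $k$, we get
\begin{equation}\label{transport}
f = \varphi(F)\,\det F', \qquad g = \varphi(G)\,\det G'.
\end{equation}
In particular, $U = F(X)$ and $V = G(Y)$ are independent standard normal
vectors.

For $a,b>0$, consider the positive weight
$$
w(x,y) = \varphi\big(aF(x) - bG(y)\big)\, \det\big(aF'(x) + bG'(y)\big).
$$
For each $z$, the map $x \mapsto aF(x) - bG(z-x)$ is triangular, so
$\int w(x,z-x)\,dx \leq 1$ by \eqref{mass}. H\"older's inequality therefore
gives
$$
(f*g)(z)^r \,\leq\, \int_{\R^n} \frac{f(x)^r\, g(z-x)^r}{w(x,z-x)^{r-1}}\,dx,
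$$
and integration over $z$ yields
\begin{equation}\label{holder}
\int_{\R^n} (f*g)^r \,\leq\,
\E\,\bigg[\bigg(\frac{f(X)\,g(Y)}{w(X,Y)}\bigg)^{r-1}\bigg].
\end{equation}

Now let $0<\lambda<1$ and $\mu = 1-\lambda$, and put
$$
K = (a/\mu)^\mu\, (b/\lambda)^\lambda .
$$
By the arithmetic--geometric mean inequality,
$a\xi + b\zeta \geq K \xi^\mu \zeta^\lambda$ for all $\xi,\zeta>0$. Applying
this to each diagonal entry of $aF'(X)+bG'(Y)$ and using \eqref{transport},
we find
$$
w(X,Y) \geq K^n\, \varphi(aU-bV)
\bigg(\frac{f(X)}{\varphi(U)}\bigg)^{\mu}
\bigg(\frac{g(Y)}{\varphi(V)}\bigg)^{\lambda}.
$$
Substitution in \eqref{holder} proves the following bound.

\begin{prop}\label{p1}
For smoothed densities and all $a,b>0$,
\begin{equation}\label{weighted}
\int_{\R^n} (f*g)^r \,\leq\,
\frac{\E\,\big[\,W f(X)^{\lambda(r-1)} g(Y)^{\mu(r-1)}\big]}{K^{n(r-1)}},
\end{equation}
where
$$
W = \bigg(\frac{\varphi(U)^\mu\,\varphi(V)^\lambda}{\varphi(aU-bV)}\bigg)^{r-1}.
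$$
\end{prop}


\section{The choice of the weight}\label{s3}

We choose $a$ and $b$ so that the exponents in $W\varphi(V)$ and
$W\varphi(U)$ become perfect squares. Put $c = \frac{r-1}{r}$, so that
$r-1 = \frac{c}{1-c}$, and define $a,b,s,t>0$ by
\begin{align*}
a^2 &= \mu\,(1-c\lambda), & b^2 &= \lambda\,(1-c\mu), \\
s^2 &= \frac{c^2\lambda\mu}{1-c}, &
t^2 &= \frac{(1-c\lambda)(1-c\mu)}{1-c}.
\end{align*}
Then $t^2 = 1+s^2$, $(r-1)\,ab = st$, and
$$
(r-1)(\mu-a^2) = (r-1)(\lambda-b^2) = s^2.
$$
Consequently,
\begin{align*}
-2\log W &= (r-1)\big(\mu|U|^2 + \lambda|V|^2 - |aU-bV|^2\big) \\
         &= s^2|U|^2 + 2st\,\langle U,V\rangle + s^2|V|^2 \\
         &= |sU+tV|^2 - |V|^2 .
\end{align*}
That is, $W = \varphi(sU+tV)/\varphi(V)$. Since $V$ is standard normal and
independent of $X$,
$$
\E\,(W \,|\, X) = \int_{\R^n} \varphi(sU+tv)\,dv = t^{-n}.
$$
The middle line of the computation shows that $W$ is symmetric in $U$ and
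$V$, so $\E\,(W \,|\, Y) = t^{-n}$ as well. By H\"older's inequality, the
expectation in \eqref{weighted} is thus at most
\begin{multline*}
\big[\,\E\, W f(X)^{r-1}\big]^{\lambda}\,
\big[\,\E\, W g(Y)^{r-1}\big]^{\mu} \\
= \, t^{-n}\,\big[\,\E\, f(X)^{r-1}\big]^{\lambda}\,
\big[\,\E\, g(Y)^{r-1}\big]^{\mu}.
\end{multline*}
Raising the resulting inequality to the power $-\frac{2}{n(r-1)}$, we arrive
at a bound for entropy powers with constant $K^2\, t^{2/(r-1)}$.

\begin{prop}\label{p2}
For smoothed densities and $0<\lambda<1$,
\begin{equation}\label{product}
N_r(X+Y) \,\geq\, D(\lambda)\, N_r(X)^\lambda\, N_r(Y)^\mu,
\end{equation}
where $\mu = 1-\lambda$, $c = \frac{r-1}{r}$, and
\begin{multline*}
D(\lambda) = \Big(\frac{1-c\mu}{\lambda}\Big)^{\lambda}
\Big(\frac{1-c\lambda}{\mu}\Big)^{\mu} \\
\times \Big(\frac{(1-c\lambda)(1-c\mu)}{1-c}\Big)^{\frac{1-c}{c}}.
\end{multline*}
\end{prop}


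\section{The general case}\label{s4}

Let $f$ and $g$ now be arbitrary densities. Jensen's inequality gives
$(f*g)^r \leq f*g^r$, so $\|f*g\|_r \leq \|g\|_r$, and likewise
$\|f*g\|_r \leq \|f\|_r$. This settles \eqref{main} when $N_r(X)$ or $N_r(Y)$
vanishes. Otherwise $f$, $g$ and $f*g$ belong to $L^r$. Smoothing $f$ and $g$
convolves each of these three functions with a Gaussian approximate identity,
so all three converge in $L^r$ as $\varepsilon \to 0$. Hence \eqref{product}
holds for $X$ and $Y$.

As in \cite{B-M} and \cite{Li}, take $\lambda = N_r^\alpha(X)/S$, where
$S = N_r^\alpha(X) + N_r^\alpha(Y)$. Then \eqref{product} becomes
\begin{align*}
N_r^\alpha(X+Y) &\geq D(\lambda)^\alpha\, (\lambda S)^\lambda (\mu S)^\mu \\
                &= D(\lambda)^\alpha\, e^{-H(\lambda)}\, S,
\end{align*}
with $H(\lambda) = -\lambda\log\lambda - \mu\log\mu \geq 0$. The next lemma
therefore completes the proof of Theorem \ref{main-thm}.

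\begin{lemma}\label{concave}
If $\alpha \geq \frac{r+1}{2}$, the function $\psi = \log D - H/\alpha$ is
non-negative on $(0,1)$.
\end{lemma}

\begin{proof}
Write $\eta(x) = x\log x$. Collecting the powers of $1-c\lambda$ and of
$1-c\mu$ in $D$, we have
$$
\log D = H + \frac{\eta(1-c\lambda) + \eta(1-c\mu) - \eta(1-c)}{c}.
$$
Thus $\psi$ extends continuously to $[0,1]$ with $\psi(0)=\psi(1)=0$, and
\begin{equation}\label{second}
\lambda\mu\,\psi''(\lambda) =
\frac{c\,(2-c)}{c^2 + \frac{1-c}{\lambda\mu}} - \Big(1-\frac{1}{\alpha}\Big).
\end{equation}
Since $\lambda\mu \leq \frac14$, the denominator of the first term is at
least $c^2 + 4(1-c) = (2-c)^2$. That term is therefore at most
$$
\frac{c}{2-c} = \frac{r-1}{r+1} \leq 1-\frac{1}{\alpha}.
$$
So $\psi$ is concave, and hence non-negative.
\end{proof}


\section{Remarks on the exponent}\label{s5}

Nothing has been lost by avoiding the sharp Young inequality. Indeed,
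\eqref{product} is the same bound, with the same constant, that is deduced
from Young's inequality in \cite[Proposition 1]{B-M}; the exponents there
are $1/p = 1-c\lambda$ and $1/q = 1-c\mu$. The concavity of $\psi$ for
$\alpha = \frac{r+1}{2}$ is also implicit in \cite[Lemma 2]{B-M}, where it is
reached by counting roots and local extrema. Formula \eqref{second} at
$\lambda = \frac12$ shows that $\frac{r+1}{2}$ is exactly the smallest
$\alpha>0$ for which $\psi$ is concave.

To obtain \eqref{main}, it is enough to know that $\psi(\frac12) \geq 0$.
The right-hand side of \eqref{second} increases with $\lambda\mu$, which is
the monotonicity used in \cite{Li}. Hence there is $\lambda_0 \in [0,\frac12]$
such that $\psi$ is convex on $[\lambda_0,1-\lambda_0]$ and concave on the
two remaining intervals. Being symmetric about $\frac12$, it is at least
$\psi(\frac12) \geq 0$ on the middle interval. On each outer interval it is
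then non-negative at both endpoints, and so throughout. Thus \eqref{main}
holds for all
$$
\alpha \geq \frac{\log 2}{\log D(\frac12)} =
\frac{r-1}{(r+1)\log_2(r+1) - r\log_2 r - 2},
$$
where $\log D(\frac12) > 0$ by Lemma \ref{concave}. This is Li's refinement
\cite{Li} of Theorem \ref{main-thm}.


\end{document}
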